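\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\bq}{\mathbf q}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\wt}{wt}
\title[Bilinear forms and classes of five directions]
{Bilinear-form bounds in positive characteristic from classes of
five directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\omega$ be a nondegenerate bilinear form on the plane over a field
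of characteristic $p$, and let $P$ be a set of $N$ points on which
$\omega$ does not vanish identically. We prove that $\omega$ takes at
least $N^{5/7}$ values on $P\times P$, up to logarithms, when
$N\le p^{7/8}$, and we obtain a power gain over $N^{2/3}$ whenever
$N\le p^{1-\varepsilon}$. For the dot product in positive
characteristic, no exponent above Rudnev's threshold $2/3$ was known.
For alternating forms we raise the exponent $108/161$ of Murphy,
Petridis, Roche-Newton, Rudnev, and Shkredov to $22/29>3/4$ when
$N\le p^{29/34}$, and we pass the threshold in the optimal range
$N\le p^{3/2-\varepsilon}$. The proofs turn projectively inequivalent
quintuples of directions into distinct pairs of points on rich lines,
in a configuration that depends only on the set of values. They use
Lewko's incidence theorem and a form of the Solymosi--Tardos bound on
rich projective transformations that is valid in every characteristic.
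An appendix proves the latter in full.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic $p$, with $p=\infty$ in
characteristic zero, and let $\omega$ be a nondegenerate bilinear form
on $\F^2$. Given a finite set $P\subset\F^2$, write
\[
 \Lambda=\{\omega(x,y):x,y\in P\},\qquad N=|P|,\qquad t=|\Lambda|.
\]
We assume throughout that $\Lambda\ne\{0\}$. It is conjectured that $t$
is nearly linear in $N$ as long as $N\le p$; see \cite{Rud,MPRRS}.
Rudnev's point--plane theorem gives $t\gg\min(N^{2/3},p)$
\cite{Rud,RudSurvey}, matching what the Szemer\'edi--Trotter theorem
gives over $\R$. Murphy, Petridis, Roche-Newton, Rudnev, and Shkredov
\cite{MPRRS} pointed out that, unless $\omega$ is alternating, this
threshold had not been passed over any field. For the real dot product
it has since been passed by Hanson, Roche-Newton, and Senger
\cite{HRS}. After an improvement by Kokkinos, Lu obtained the exponents
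$199/295$ \cite{Lu1} and $3/4$ \cite{Lu2}. These proofs rest on
convexity or on the product formula in number fields, and the problem
stayed open in positive characteristic. We pass the threshold there.
We write $X\ll Y$ for $X\le CY$, and $X\lesssim Y$ for
$X\le C(\log 2N)^CY$, where $C$ is absolute.

\begin{theorem}\label{thm:main}
For every field, every nondegenerate bilinear form, and $N\le p$,
\[
 t\gtrsim\min\bigl(N^{5/7},\,(Np)^{1/3}\bigr).
\]
In particular, $t\gtrsim N^{5/7}=N^{2/3+1/21}$ when $N\le p^{7/8}$.
\end{theorem}

When $\omega$ is alternating, $t$ counts the areas of triangles with
one vertex at the origin, and more was known. Over $\R$ and
$\mathbb C$, Iosevich, Roche-Newton, and Rudnev \cite{IRR} proved the
exponent $9/13$, which Rudnev \cite{RudCR} raised to $96/137$. In
positive characteristic the exponent $108/161$ was proved in
\cite{MPRRS}.

\begin{theorem}\label{thm:alt}
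For every field, every nondegenerate alternating form, and
$N\le p^{3/2}$,
\[
 t\gtrsim\min\bigl(N^{22/29},\,N^{6/11}p^{2/11}\bigr).
\]
In particular, $t\gtrsim N^{22/29}=N^{3/4+1/116}$ when
$N\le p^{29/34}$.
\end{theorem}

Theorem \ref{thm:main} gains a power over $N^{2/3}$ for
$N\le p^{1-\varepsilon}$, and Theorem \ref{thm:alt} does so for
$N\le p^{3/2-\varepsilon}$. The exponent $3/2$ cannot be increased,
because $t\le p$ over $\F_p$. Both theorems follow from one counting
argument and one incidence estimate.

\smallskip\noindent\textbf{The count.}\enspace
Suppose that $P$ has $m$ points on each of $D$ lines through the
origin. Pairing with three points of $P$ maps these $D$ directions into
a line of $\PP^2$, and almost all the images have homogeneous
coordinates in $\Lambda\setminus\{0\}$. This line and two of the images
determine the projective class of the five directions involved. There
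are $\gtrsim D^4$ classes, and moving the three points radially gives
at least $m^2$ lines for each class. Comparison with the number of
pairs of points on rich lines leads to
\[
 m^4D^4\lesssim t^6/D+t^5,
\]
and hence to Theorem \ref{thm:main}. For alternating forms, the
combination of weighted incidences with classes of \emph{four}
directions is due to \cite{IRR}, and classes of five complex points are
used in \cite{RudCR} to count cross-ratios. In \cite{IRR} the
coefficients of the lines must themselves be values of the form. Our
count needs only that the lines are rich, so it applies to every
$\omega$. In the alternating case we also use the coefficients and the
pairing of the last two directions, which gives Theorem \ref{thm:alt}.

\smallskip\noindent\textbf{The characteristic.}\enspace
Rich lines are controlled by Lewko's Szemer\'edi--Trotter theorem for
arbitrary fields \cite{Lew}; see also Miao and Xie \cite{MX}. To count
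classes we must also control rich projective transformations. For
$S\subset\PP^1(\F)$ and $g\in\PGL_2(\F)$, let
$k_S(g)=|\{s\in S:g(s)\in S\}|$.

\begin{theorem}[Rich transformations]\label{thm:rich}
Let $S\subset\PP^1(\F)$ be a finite set with $|S|=D\le\sqrt p$, and let
$k\ge3$. Then
\[
 |\{g\in\PGL_2(\F):k_S(g)\ge k\}|\ll D^6/k^5.
\]
\end{theorem}

Over $\mathbb C$ this is a theorem of Solymosi and Tardos \cite{SoT}.
Fixing one pair $(s,g(s))$ and applying Lewko's theorem, as in
\cite{Yao}, gives $D^6/k^4$, and with that input our count returns
exactly the exponent $2/3$ (Remark \ref{rem:threshold}). Appendix
\ref{app:rich} proves Theorem \ref{thm:rich} directly by the polynomial
method. For other work on curves over arbitrary fields see \cite{PC}.

Section \ref{sec:classes} counts the classes, and Section
\ref{sec:frames} constructs the lines. Theorems \ref{thm:main} and
\ref{thm:alt} are proved in Sections \ref{sec:main} and \ref{sec:alt}.
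For the real dot product, \cite{Lu2} remains stronger than Theorem
\ref{thm:main}. We do not reach the conjectured linear bound, and for
forms that are not alternating we gain nothing when $N\ge p$.

\section{Five directions have many projective classes}
\label{sec:classes}

Lewko's theorem \cite[Theorem 1]{Lew} states that a finite set $X$ of
points and a finite set $\LL$ of lines in $\F^2$ satisfy
\begin{equation}\label{eq:lewko}
 I(X,\LL)\le3(|X||\LL|)^{2/3}+|X|+|\LL|+\frac{2|X||\LL|}{p},
\end{equation}
where $I$ counts incidences. The same holds in $\PP^2(\F)$: after
extending the field, choose a line at infinity that misses $X$ and is
not in $\LL$.

\begin{lemma}[Rich lines]\label{lem:lines}
Let $X\subset\PP^2(\F)$ be finite, and let $k\ge\max(4,8|X|/p)$. The
number of lines containing at least $k$ points of $X$ is
$\ll|X|^2/k^3+|X|/k$.
\end{lemma}
\begin{proof}
If there are $L$ such lines, \eqref{eq:lewko} gives
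$kL/2\le3(|X|L)^{2/3}+|X|$.
\end{proof}

A \emph{quintuple} is an ordered list of five distinct points of
$\PP^1(\F)$. Two quintuples are \emph{equivalent} if an element of
$\PGL_2(\F)$ carries one to the other.

\begin{proposition}[Inequivalent quintuples]\label{prop:classes}
Let $S,U\subset\PP^1(\F)$ with $|S|=|U|=D$ and $3\le D\le\sqrt p$.
Every set of $\eta D^5$ quintuples in $U^3\times S^2$ contains
$\gg\eta^2D^4/\log D$ pairwise inequivalent ones.
\end{proposition}
\begin{proof}
The number of ordered pairs of equivalent quintuples in
$U^3\times S^2$ is at most
\[
 \sum_{g:\,k_U(g)\ge3}k_U(g)^3k_S(g)^2
 \le\sum_{g:\,k_U(g)\ge3}k_U(g)^5+\sum_{g:\,k_S(g)\ge3}k_S(g)^5
 \ll D^6\log D.
\]
The first step bounds each term by $\max(k_U(g),k_S(g))^5$, and the
second applies Theorem \ref{thm:rich} on dyadic ranges. Now apply
Cauchy--Schwarz to the sizes of the classes.
\end{proof}

\section{Rich directions and frames}\label{sec:frames}

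We regard a line through the origin as a point of $\PP^1(\F)$ and call
it a direction. Both main theorems are trivial for bounded $N$, so from
now on $N$ exceeds a large absolute constant.

\begin{lemma}[Selection of directions]\label{lem:select}
Suppose that $N\le p^{3/2}$, $t\le N^{4/5}$, and $216t^2\le N\sqrt p$.
There are an integer $m\ge1$, a set $S$ of $D$ directions, and, for
each $s\in S$, a set $A_s\subset P$ of exactly $m$ nonzero points in
direction $s$, such that
\begin{equation}\label{eq:select}
 mD\gtrsim N,\qquad N^2/t^2\lesssim m\le t,\qquad
 N/t\lesssim D\le\sqrt p.
\end{equation}
\end{lemma}
\begin{proof}
Dyadic pigeonholing gives $m$, $S$, and the sets $A_s$, with
$mD\gg N/\log N$. Let $x\in A_s$. Some $y\in P$ has $\omega(x,y)\ne0$.
Otherwise $P$ would lie on the line $\{y:\omega(x,y)=0\}$, which would
then be spanned by $x$, and $\Lambda$ would be $\{0\}$. The map
$\omega(\cdot,y)$ is injective on $A_s$. Hence $m\le t$ and
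$D\gtrsim N/t\ge N^{1/5}$.

The rest is the usual count of level lines, as in
\cite[Lemma 3.1]{Lu1}. Choose $y_s\in A_s$ for each $s\in S$. The $Dt$
lines $\{x:\omega(x,y_s)=\lambda\}$, with $\lambda\in\Lambda$, are
distinct, and every point of $P$ lies on $D$ of them. By
\eqref{eq:lewko},
\[
 ND\le3(NDt)^{2/3}+N+Dt+2NDt/p.
\]
The hypotheses give $D\ge8$, $t\le N/8$, and $t\le p/8$, so the last
three terms total at most $ND/2$. Therefore
$D\le216t^2/N\le\sqrt p$, and $m\gtrsim N/D\gg N^2/t^2$.
\end{proof}

No relation between the different sets $A_s$ is needed. Put
$[x,y]=x_1y_2-x_2y_1$ and write $\omega(x,y)=[x,My]$ with $M$
invertible. Let $U=MS$, and let $B_u=MA_s$ when $u=Ms$. A \emph{frame}
is a triple
\[
 \bq=(q_1,q_2,q_3)\in B_{u_1}\times B_{u_2}\times B_{u_3},
 \qquad u_1,u_2,u_3\in U\text{ distinct}.
\]
We attach to it a map $\phi_\bq:\PP^1\to\PP^2$ and a vector with
nonzero entries,
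\[
 \phi_\bq(x)=\bigl([x,q_1]:[x,q_2]:[x,q_3]\bigr),\qquad
 \bc(\bq)=\bigl([q_2,q_3],[q_3,q_1],[q_1,q_2]\bigr).
\]
Let $\ell_\bq\subset\PP^2$ be the line with coefficient vector
$\bc(\bq)$. Finally, put $\Lambda_*=\Lambda\setminus\{0\}$, and let the
\emph{multiplicity} $\nu(z)$ of $z\in\PP^2$ be the number of its
representatives in $\Lambda_*^3$. Clearly
\begin{equation}\label{eq:mass}
 \nu(z)\le t,\qquad \sum_{z}\nu(z)\le t^3.
\end{equation}

\begin{lemma}[The line of a frame]\label{lem:frame}
Let $\bq$ be a frame with directions $u_1,u_2,u_3$.
\begin{enumerate}
\item The map $\phi_\bq$ is a projective isomorphism onto $\ell_\bq$,
and $\nu(\phi_\bq(s))\ge m$ for $s\in S\setminus\{u_1,u_2,u_3\}$.
\item The triple $(\ell_\bq,\phi_\bq(s),\phi_\bq(s'))$ determines the
equivalence class of the quintuple $(u_1,u_2,u_3,s,s')$.
\item A frame with the same directions and the same line as $\bq$
equals $a\bq$ for a scalar $a$. Its coefficient vector is
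$a^2\bc(\bq)$. There are at most $m$ such frames.
\item We have $\sum_{z\in\ell_\bq}\nu(z)\le t^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear map $x\mapsto([x,q_1],[x,q_2],[x,q_3])$ is injective. The
identity
\[
 [q_2,q_3]\,q_1+[q_3,q_1]\,q_2+[q_1,q_2]\,q_3=0
\]
shows that its image is the plane over $\ell_\bq$. It sends $A_s$ into
$\Lambda_*^3$ when $s\notin\{u_1,u_2,u_3\}$. This proves (1).

The point $\phi_\bq(u_i)$ is the unique point of $\ell_\bq$ whose
$i$th coordinate is zero. So the triple in (2) determines the images of
all five directions under a projective isomorphism onto $\ell_\bq$.

Replacing each $q_i$ by $a_iq_i$ multiplies the $i$th entry of
$\bc(\bq)$ by $a_1a_2a_3/a_i$. The line is unchanged only if
$a_1=a_2=a_3$. The new frame is then determined by its first point,
which proves (3).

For (4), a representative of a point of $\ell_\bq$ is determined by its
first two coordinates.
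\end{proof}

\section{Proof of the bound for general forms}\label{sec:main}

We may assume that $t\le N^{5/7}$. As $N\le p$ and $N$ is large, Lemma
\ref{lem:select} applies. Put
\[
 X=\{z\in\PP^2:\nu(z)\ge m\},\qquad
 \LL=\{\ell_\bq:\bq\text{ is a frame}\}.
\]
By \eqref{eq:mass} and parts (1) and (4) of Lemma \ref{lem:frame},
\begin{equation}\label{eq:range}
 |X|\le t^3/m,\qquad
 D/2\le|X\cap\ell|\le t^2/m\quad(\ell\in\LL).
\end{equation}

Proposition \ref{prop:classes} provides $\gtrsim D^4$ pairwise
inequivalent quintuples $(u_1,u_2,u_3,s,s')\in U^3\times S^2$. For each
of them, the $m^3$ frames with directions $u_1,u_2,u_3$ give at least
$m^2$ different lines, by Lemma \ref{lem:frame}(3). So they give at
least $m^2$ different triples $(\ell_\bq,\phi_\bq(s),\phi_\bq(s'))$.
By Lemma \ref{lem:frame}(2), no triple comes from two of our
quintuples. Hence
\begin{equation}\label{eq:lower}
 m^2D^4\lesssim\sum_{\ell\in\LL}|X\cap\ell|^2.
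\end{equation}

If $D/2<8t^3/(mp)$, then $t^3\gg mDp\gtrsim Np$, and we are done.
Otherwise Lemma \ref{lem:lines} applies for every $k\ge D/2$. Summing
over dyadic $k$ in the range \eqref{eq:range}, we obtain
\[
 \sum_{\ell\in\LL}|X\cap\ell|^2
 \ll\sum_k\left(\frac{|X|^2}{k}+|X|k\right)
 \ll\frac{t^6}{m^2D}+\frac{t^5}{m^2}.
\]
With \eqref{eq:lower} and \eqref{eq:select}, this yields
\[
 N^4\lesssim m^4D^4\lesssim\frac{t^6}{D}+t^5\lesssim\frac{t^7}{N}+t^5.
\]
Thus $t\gtrsim N^{5/7}$, which completes the proof of Theorem
\ref{thm:main}.
\qed

\begin{remark}[Where the threshold is passed]\label{rem:threshold}
With $D^\beta$ classes in place of $D^4$, the main term of this
argument gives $N^{\beta+1}\lesssim t^{\beta+3}$ for $\beta\ge3$. The
bound $D^6/k^4$ for rich transformations yields $\beta=3$, and so the
exponent $2/3$. The value $\beta=4$ cannot be improved in general: if
$S=U$ is a geometric progression, there are only $O(D^4)$ classes.
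\end{remark}

\begin{remark}[Comparison with subgroups]
Let $G$ be a proper subgroup of $\F_p^\times$, and suppose that
$A+A\subseteq G$. On $P=\{(g,ga):g\in G,\ a\in A\}$ the form
$x_1y_2+x_2y_1$ takes only $|G|$ values. Theorem \ref{thm:main} thus
gives $|A|\lesssim|G|^{2/5}$ when $|A||G|\le p^{7/8}$. Cochrane
\cite[Proposition 1.3]{Coc} recently obtained this same exponent, for
all proper subgroups, by Stepanov's method. Theorem \ref{thm:main}
assumes no group structure.
\end{remark}

\section{Using all ten pairings for alternating forms}\label{sec:alt}

After scaling an alternating form we have $\omega(x,y)=[x,y]$, so that
$U=S$ and $B_s=A_s$. To prove Theorem \ref{thm:alt} we may assume that
\[
 t\le N^{22/29},\qquad t\le N^{6/11}p^{2/11}/15.
\]
Since $N\le p^{3/2}$, the second inequality gives $225t^2\le N\sqrt p$.
So Lemma \ref{lem:select} applies.

Section \ref{sec:main} used six of the ten pairings among five points.
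Now the other four also lie in $\Lambda_*$. Three of them are the
entries of $\bc(\bq)$. We write $\nu(\ell)$ for the number of
coefficient vectors of a line $\ell$ that lie in $\Lambda_*^3$. Then
\eqref{eq:mass} also holds for lines, and $\nu(\ell_\bq)\ge1$.

\begin{proposition}[Two counts of one family]\label{prop:two}
There are integers $v,w,r,L\ge1$, with $v\le t$, $w\ge m$, and
$wr\le t^2$, a set $X\subset\PP^2$ of at most $t^3/w$ points, and
$L\le t^3/v$ lines that each contain at least $r$ points of $X$, such
that
\begin{align}
 m^3D^4&\lesssim\min(m,v)\,Lr^2,\label{eq:first}\\
 m^5D^4&\lesssim tvL\left((wr)^{4/3}+(wr)^2/p\right).\label{eq:second}
\end{align}
\end{proposition}
\begin{proof}
There are $\gg m^3D^4$ pairs $(\bq,s)$ in which $\bq$ is a frame and
$s\in S$ is not one of its directions. By dyadic pigeonholing there are
$v,w,r$, with $w\ge m$, such that $\gtrsim m^3D^4$ of these pairs
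satisfy $\phi_\bq(s)\in X$ and $\ell_\bq\in\LL$, where
\[
 X=\{z:w\le\nu(z)<2w\},\qquad
 \LL=\{\ell_\bq:v\le\nu(\ell_\bq)<2v,\ r\le|X\cap\ell_\bq|<2r\}.
\]
Call these pairs good, and put $L=|\LL|$. The bounds on $v$, $|X|$,
$L$, and $wr$ follow from \eqref{eq:mass} and Lemma \ref{lem:frame}(4).

There are at most $m^3D^3$ frames. By Cauchy--Schwarz, there are
$\gtrsim m^3D^5$ triples $(\bq,s,s')$ for which both $(\bq,s)$ and
$(\bq,s')$ are good. At most $m^3D^4$ of them have $s=s'$, and we may
discard these because $D\gtrsim N^{1/5}$. Each quintuple of directions
carries at most $m^3$ triples, so $\gtrsim D^5$ quintuples carry
$\gtrsim m^3$ triples each. By Proposition \ref{prop:classes} we can
select $\gtrsim D^4$ pairwise inequivalent quintuples among these. Let
$\mathcal T$ be the set of triples that they carry. Then
$|\mathcal T|\gtrsim m^3D^4$.

Map $(\bq,s,s')\in\mathcal T$ to $(\ell_\bq,\phi_\bq(s),\phi_\bq(s'))$.
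There are at most $4Lr^2$ images. By Lemma \ref{lem:frame}(2), an image
determines the selected quintuple. By Lemma \ref{lem:frame}(3), it then
leaves at most $\min(m,2\nu(\ell_\bq))$ possibilities for $\bq$. This
proves \eqref{eq:first}.

For the second count, extend $(\bq,s,s')\in\mathcal T$ by points
$x\in A_s$ and $x'\in A_{s'}$, in $m^2$ ways. Record the three vectors
\[
 \bc=\bc(\bq),\qquad \xi=([x,q_i])_{i=1}^3,\qquad
 \xi'=([x',q_i])_{i=1}^3.
\]
The record determines the selected quintuple, then $\bq$ up to sign,
and then $x$ and $x'$. So there are at least $m^2|\mathcal T|/2$
records. Each satisfies the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
 \xi_1\xi_2'-\xi_2\xi_1'=c_3\lambda,\qquad
 \lambda=[x,x']\in\Lambda_*.
\end{equation}
There are at most $2vL$ choices of $\bc$ and at most $t$ choices of
$\lambda$. Fix both, and let $\ell$ be the line with coefficient vector
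$\bc$. The vectors $\xi,\xi'$ belong to the set of representatives in
$\Lambda_*^3$ of points of $X\cap\ell$. This set has at most $4wr$
elements, each determined by its first two coordinates. Equation
\eqref{eq:plucker} says that $(\xi_1,\xi_2)$ lies on an affine line
determined by $\xi'$. Different $\xi'$ give different lines, because
$c_3\lambda\ne0$. By \eqref{eq:lewko} there are
$\ll(wr)^{4/3}+(wr)^2/p$ solutions, and \eqref{eq:second} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Since $vL\le t^3$, inequality \eqref{eq:first} gives
$m^3D^4\lesssim t^3r^2$. If $r<4$, then $t\gtrsim N$. If
$r<8t^3/(mp)$, then $N^4mp^2\lesssim t^9$, and $m\gtrsim N^2/t^2$ gives
$t\gtrsim N^{6/11}p^{2/11}$. Otherwise Lemma \ref{lem:lines} applies,
and
\[
 L\ll\frac{t^6}{w^2r^3}+\frac{t^3}{wr}.
\]
If the second term is the larger, then $Lr^2\ll t^3r/w\le t^5/m^2$, and
\eqref{eq:first} gives $t\gtrsim N^{4/5}$. We are left with the case
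$Lr^3\ll t^6/w^2$. Interpolating with $L\le t^3/v$, we get
\begin{equation}\label{eq:interpolate}
 Lr^2\ll t^5v^{-1/3}w^{-4/3},\qquad
 Lr^{4/3}\ll t^{13/3}v^{-5/9}w^{-8/9}.
\end{equation}

Insert the first of these bounds in \eqref{eq:first}, and use
$\min(m,v)\le m^{2/3}v^{1/3}$ and $w\ge m$. This gives
$N^4\lesssim t^5m^{1/3}\le t^{16/3}$, so $t\gtrsim N^{3/4}$. If
$t>p^{2/3}$, it follows that
$t=t^{8/11}t^{3/11}\gtrsim N^{6/11}p^{2/11}$.

Suppose finally that $t\le p^{2/3}$. Then $wr\le t^2\le p^{3/2}$, so
$(wr)^2/p\le(wr)^{4/3}$. Substituting \eqref{eq:interpolate} in
\eqref{eq:first} and \eqref{eq:second}, now with $\min(m,v)\le m$,
yields
\[
 N^4\lesssim t^5m^2v^{-1/3}w^{-4/3},\qquad
 N^4\lesssim t^{16/3}m^{-1}v^{4/9}w^{4/9}.
\]
Multiply the fifth power of the first inequality by the sixth power of
the second:
\[
 N^{44}\lesssim t^{57}\,v\,(m/w)^4\le t^{58}.
\]
Hence $t\gtrsim N^{22/29}$.
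\end{proof}

\appendix
\section{Rich projective transformations in every characteristic}
\label{app:rich}

We prove Theorem \ref{thm:rich} in two steps. The incidences force a
relation of low degree on the rich transformations, and differentiating
that relation limits their number. Cochrane's Stepanov argument
\cite{Coc} proceeds in this order, and it also extracts a relation of
low degree from a deficiency of rank. Intersecting a polynomial with
its derivative over a rational function field is the mechanism of
\cite{Lew}. The length bound in Lemma \ref{lem:curve} is a standard
device in zero estimates; compare \cite{Phi}.

We may assume that $\F$ is algebraically closed, that $S\subset\F$
after a change of coordinate, and that $k$ is an integer. Let $\Gamma$
be the set of transformations with $k_S(g)\ge k$. Three pairs
$(s,g(s))$ determine $g$, so $|\Gamma|\le D^6$. We may therefore assume
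that $200\le k\le D$. Put
\[
 d=\left\lceil\frac{48D^2}{k-1}\right\rceil,\qquad
 e=\left\lceil\frac{2d}{k-1}\right\rceil.
\]
Then $d\le49D^2/(k-1)$ and $e\le3d/(k-1)$. Since $D^2\le p$, we have
\begin{equation}\label{eq:parameters}
 2e\le d,\qquad 2d<p,\qquad de^2\ll D^6/k^5.
\end{equation}

Regard $\Gamma$ as a subset of the space $\PP^3$ of matrices
$(g_{ij})$, and fix a representative over $\F$ of each element. The
condition $g(s)=s'$ defines the plane
\[
 \pi_{s,s'}:\quad g_{11}s+g_{12}=s'(g_{21}s+g_{22}).
\]
These $D^2$ planes, for $s,s'\in S$, are distinct. Each $g\in\Gamma$
lies on at least $k$ of them, and any three of them share at most one
invertible point.

Let $T$ be an indeterminate, $K=\F(T)$, and
$R=K[g_{11},g_{12},g_{21},g_{22}]$. We also use the coordinates
\[
 a=g_{11}T+g_{12},\qquad b=g_{21}T+g_{22},\qquad
 \alpha=g_{11},\qquad\beta=g_{21}.
\]
The \emph{weight} $\wt F$ of a form $F\in R$ is its degree in
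$\alpha,\beta$ when it is written in these coordinates. Weight is
additive on products, and $\deg F-\wt F$ is the multiplicity of $F$
along the line $\ell_T=\{a=b=0\}$. Let $\partial$ be differentiation in
$T$ with the $g_{ij}$ fixed. As $\partial a=\alpha$ and
$\partial b=\beta$, we have $\wt\partial F\le\wt F+1$. If $F$ vanishes
at a point defined over $\F$, then so does $\partial F$.

The line $\ell_T$ lies on the quadric $\det=0$ and has no point defined
over $\F$. Its specializations at $T\in\F$ cover a dense subset of the
quadric. Hence an irreducible form $f$ over $\F$ that is not
proportional to $\det$ does not vanish on $\ell_T$, and so
$\wt f=\deg f$. We call such an $f$ \emph{admissible}.

\begin{lemma}[A relation of low degree]\label{lem:relation}
Let $f$ be either zero or an admissible form of degree at most $e$, and
let $\Gamma_f=\{g\in\Gamma:f(g)=0\}$. There is a form
$F\in\F[T][g_{ij}]$ of degree $d$, weight at most $e$, and $T$-degree
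at most $2d$, which vanishes on $\Gamma_f$ and does not lie in $fR$.
\end{lemma}
\begin{proof}
Put $\delta=\deg f$, or $\delta=e+1$ if $f=0$. The forms of degree $d$
and weight at most $e$ make up a $K$-space of dimension
$\sum_{j=0}^e(j+1)(d-j+1)$. A multiple $fh$ in this space has
$\wt h\le e-\delta$. So we can choose $n$ monomials in
$a,b,\alpha,\beta$, of degree $d$ and weight at most $e$, that are
independent modulo $f$, where
\[
 n\ge\sum_{j=e-\delta+1}^{e}(j+1)(d-j+1)\ge\frac{\delta de}{4}.
\]
Form the matrix of their values, with one row for each $g\in\Gamma_f$.
Its entries are polynomials in $T$ of degree at most $d$. Let $\rho$ be
its rank over $K$, and let $\Delta(T)$ be a nonzero minor of order
$\rho$. Then $\deg\Delta\le d\rho$. We claim that $\rho\le n/2$.

Fix a plane $\pi_{s,s'}$. If $f\ne0$, exclude the plane, if there is
one, on which $f$ vanishes identically. Write
$a=a_s+(T-s)\alpha$ and $b=b_s+(T-s)\beta$. For $i<e$, the coefficient
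of $(T-s)^i$ in one of our monomials is a form of degree $d$ in
$a_s,b_s,\alpha,\beta$ whose degree in $\alpha,\beta$ is at most $2e$.
On $\pi_{s,s'}$ we have $a_s=s'b_s$, so this coefficient becomes
$b_s^{d-2e}$ times a form of degree $2e$ in $b_s,\alpha,\beta$. Modulo
the restriction of $f$, the forms of degree $2e$ on the plane span a
space of dimension at most $\delta(2e+1)\le3\delta e$. This is also
true for $f=0$, since $\binom{2e+2}{2}=(e+1)(2e+1)$.

Suppose that $r(s,s')$ rows of $\Delta$ come from points of
$\pi_{s,s'}$. By the last paragraph, an invertible $\F$-linear change
of these rows makes at least $r(s,s')-3\delta e$ of them divisible by
$(T-s)^e$. For fixed $s$, different $s'$ involve disjoint sets of rows.
Every row is counted for at least $k-1$ of the retained planes.
Summing the orders of vanishing of $\Delta$ over $s\in S$ gives
\[
 e\bigl((k-1)\rho-3\delta eD^2\bigr)\le d\rho\le\frac{e(k-1)\rho}{2}.
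\]
Thus $\rho\le6\delta eD^2/(k-1)\le\delta de/8\le n/2$, as claimed.

Now combine the $n$ monomials with coefficients in $\F[T]$ of degree at
most $d$. There are $n(d+1)$ unknowns over $\F$. Vanishing at the
$\rho$ points that index the rows of $\Delta$ imposes at most
$\rho(2d+1)<n(d+1)$ linear conditions, so there is a nonzero solution
$F$. Those rows span all the rows over $K$, so $F$ vanishes on
$\Gamma_f$. By the choice of monomials, $F\notin fR$.
\end{proof}

\begin{lemma}[Rich transformations on a curve]\label{lem:curve}
Let $F\in\F[T][g_{ij}]$ be a form of degree at most $d$, weight at most
$e$, and $T$-degree less than $p$. Let $G$ be either $\partial F$ or an
admissible form of degree $\delta$, and suppose that $F$ and $G$ are
coprime in $R$. The number of points of $\Gamma$ on $F=G=0$ is
$\ll de^2$ in the first case and $\ll\delta de$ in the second.
\end{lemma}
\begin{proof}
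Blow up $\PP^3_K$ along $\ell_T$. Let $H$ be the pullback of the
hyperplane class, and let $Y$ be the class of a fiber of the morphism
$(a:b)$ to $\PP^1$. Both classes are base-point free, and
\[
 Y^2=0,\qquad H^2Y=H^3=1.
\]
The strict transform $\widetilde\Phi$ of the divisor of a nonzero form
$\Phi$ has class $(\deg\Phi-\wt\Phi)Y+(\wt\Phi)H$. Put
$E=dY+(e+2)H$.

Every point to be counted lies on an irreducible component $C$ of the
curve $F=G=0$ in $\PP^3_K$ that is not contained in the quadric
$\det=0$. Let $\mathfrak p\subset R$ be the prime ideal of $C$, let
$\mu(C)$ be the length of $R_{\mathfrak p}/(F,G)$, and let
$\widetilde C$ be the strict transform of $C$. We shall show that
\begin{equation}\label{eq:component}
 |\Gamma\cap C|\le\mu(C)\,E\cdot\widetilde C.
\end{equation}
This suffices. Indeed $\widetilde F$ and $\widetilde G$ have no common
component, so their intersection is an effective cycle, and it contains
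each $\widetilde C$ with multiplicity $\mu(C)$. The number of points is
then at most $E\cdot\widetilde F\cdot\widetilde G$. This is at most
$E^3\ll de^2$ in the first case, and at most
$\delta E^2H\ll\delta de$ in the second.

Suppose first that some $\partial^jF$ is not in $\mathfrak p$, and take
$j$ minimal. By the Leibniz rule, the sets
\[
 I_i=\{h\in R_{\mathfrak p}:
        \partial^lh\in\mathfrak pR_{\mathfrak p}
        \text{ for }0\le l<i\}
\]
form a descending chain of ideals, starting with $I_0=R_{\mathfrak p}$.
For $0\le i\le j$ we have $\partial^{j-i}F\in I_i\setminus I_{i+1}$.
Both $F$ and $G$ belong to $I_{j-1}$, since either $G=\partial F$ or
$\partial G=0$. Hence $\mu(C)\ge j-1$, and so $j\le2\mu(C)$. The form
$\partial^jF$ vanishes on $\Gamma\cap C$ but not on $C$, and its weight
is at most $e+j$. Therefore
$|\Gamma\cap C|\le(dY+(e+j)H)\cdot\widetilde C$, which implies
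\eqref{eq:component}.

Suppose instead that all $\partial^jF$ lie in $\mathfrak p$. Write
$F=\sum_iT^iF_i$, with each $F_i$ defined over $\F$. Since
$\deg_TF<p$, descending induction on $i$ shows that every $F_i$ lies in
$\mathfrak p$. Let $W$ be the common zero set of the $F_i$, and also of
$G$ in the second case. It is defined over $\F$, it contains $C$, and
it is contained in the curve $F=G=0$. So $C$ is a component of $W$, and
it is defined over $\F$ because $\F$ is algebraically closed. It meets
the quadric in finitely many points defined over $\F$, and hence misses
$\ell_T$. It follows that $Y\cdot\widetilde C=\deg C$. As $C$ has
infinitely many invertible points, it lies in at most two of the planes
$\pi_{s,s'}$. Each other plane meets it in at most $\deg C$ points.
Thus
\[
 |\Gamma\cap C|\le\frac{D^2\deg C}{k-2}\le d\,Y\cdot\widetilde C,
\]
and \eqref{eq:component} holds again.
\end{proof}

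\begin{proof}[Proof of Theorem \ref{thm:rich}]
Lemma \ref{lem:relation} with $f=0$ gives a nonzero form $F$ that
vanishes on $\Gamma$. Factor it in $\F[T][g_{ij}]$. Every point of
$\Gamma$ is a zero of one of the irreducible factors. That factor is
neither a polynomial in $T$ alone nor a scalar multiple of $\det$.

Let $F_*$ be the product of the distinct irreducible factors that
involve both $T$ and the $g_{ij}$, if there are any. Such a factor $h$
has $0<\deg_Th<p$, so $\partial h\ne0$ and $h\nmid\partial h$. Hence
$F_*$ and $\partial F_*$ are coprime, and by Gauss's lemma they remain
coprime in $R$. A point of $\Gamma$ on $F_*=0$ also lies on
$\partial F_*=0$. By Lemma \ref{lem:curve}, there are $\ll de^2$ such
points.

The remaining factors are admissible. Their degrees equal their
weights, so these degrees sum to at most $e$. For each such factor $f$,
Lemma \ref{lem:relation} gives a form that vanishes on $\Gamma_f$ and
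is not divisible by $f$. It is coprime to $f$, which stays irreducible
over $K$. Lemma \ref{lem:curve} now gives $|\Gamma_f|\ll de\deg f$.
Adding all the contributions and using \eqref{eq:parameters}, we
conclude that $|\Gamma|\ll de^2\ll D^6/k^5$.
\end{proof}

\end{document}
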